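# Ordering of energy levels in Fibonacci anyon models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground-state charge of anyon chains with arbitrary non-zero nearest-neighbor couplings, of either sign and any magnitude. For an open chain of non-Abelian SU(2)$_k$ anyons of arbitrary spins, the lowest energies of the charge sectors are non-degenerate. They decrease strictly up to one particular charge and increase strictly beyond it. This charge depends on the signs of the couplings but not on their magnitudes: it is the Lieb–Mattis spin, folded back into the range allowed at level $k$. We treat Fibonacci anyons in detail. There the rule becomes a three-coloring of the bonds, and it extends to rings and to three-anyon fusion terms in an explicit range of couplings. We also show that the two-leg ladder with antiferromagnetic rungs has a unique ground state of trivial charge. The limit $k\to\infty$ gives the complete ordering by total spin for ferrimagnetic Heisenberg chains.

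## 1. Introduction

Few Heisenberg models can be solved, yet the total spin of the ground state is often known exactly. Consider a chain of SU(2) spins, and divide its sites into two sets, changing set across each antiferromagnetic bond and only there. Lieb and Mattis [1] showed that the ground state has spin $S_0=|S_A-S_B|$, where $S_A$ and $S_B$ are the largest spins of the two sets. They also showed that the lowest energy $E(S)$ at total spin $S$ increases for $S\ge S_0$. For purely ferromagnetic chains, $E(S)$ decreases over its whole range [2,3]. This ferromagnetic ordering has been extended to quantum-group symmetric chains with real deformation parameter [4].

For non-Abelian anyons, the total topological charge takes the place of the total spin. Anyonic Heisenberg models begin with the golden chain of Feiguin et al. [5]. Trebst, Troyer, Wang and Ludwig [6] give a systematic construction of this chain, of its three-anyon and ladder variants, and of its SU(2)$_k$ generalization. The argument of Lieb and Mattis does not carry over to these models. Anyons have no $S^z$ quantum number, and $S_0$ will usually exceed the largest available spin $k/2$.

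The uniform chains are integrable [5], and the three-anyon model and the ladders have been studied numerically [7,8]. For the uniform antiferromagnetic ring, Liang [9] recently proved by a Perron–Frobenius argument that the ground state is unique and that its topological flux alternates with the length. Chains with couplings of both signs have been analyzed with the strong-disorder renormalization group [10,11], which leads to the domain picture of Damle and Huse [12]. That method is approximate and relies on widely separated couplings.

Here we prove an ordering theorem that needs neither integrability nor a separation of scales. For an open SU(2)$_k$ chain, the ground-state spin $j_*$ is given by
$$
2j_*=\operatorname{dist}(2S_0,\,2k\mathbb Z),
$$
and the lowest energy of a sector rises strictly as its spin moves away from $j_*$ in either direction. The main step is to place a non-interacting spectator anyon beside the chain. This joins two charge sectors into a single space of fusion paths, in which the Hamiltonian has no sign problem for any choice of couplings. The lowest levels of the two sectors therefore cannot cross, and their order can be computed in a convenient limit.

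In the following, we first collect the necessary facts about Fibonacci anyons. We then treat the golden chain, the three-anyon model and the two-leg ladder in turn. Next we prove the ordering theorem for SU(2)$_k$. We close by comparing the results with what is known about the collective ground states of these models.

## 2. Basic theory

### 2.1 Fusion paths and total charge

We use the conventions of Ref. [6]. The particle types are $\mathbf 1$ and $\tau$, with $\tau\otimes\tau=\mathbf 1\oplus\tau$. Their quantum dimensions are $d_{\mathbf 1}=1$ and $d_\tau=\varphi=(1+\sqrt5)/2$. The only non-trivial $F$-matrix is
$$
F=\begin{pmatrix}\varphi^{-1}&\varphi^{-1/2}\\ \varphi^{-1/2}&-\varphi^{-1}\end{pmatrix}. \tag{2.1}
$$

A fusion path for $N$ anyons is a sequence $h_0,\dots,h_N$ of labels $\mathbf 1,\tau$ in which no two adjacent labels are both $\mathbf 1$. Anyon $i$ sits between $h_{i-1}$ and $h_i$. The paths with $h_0=a$ and $h_N=b$ form an orthonormal basis of a space $\mathcal H_{ab}$. The states of an open chain with total charge $c$ form the space $V_c=\mathcal H_{\mathbf 1c}$.

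Taking $h_0=\tau$ amounts to adding a spectator anyon on the left. By $F$-moves we may fuse the $N$ anyons first and the spectator last, which gives
$$
\mathcal H_{\tau\tau}\cong V_{\mathbf 1}\oplus V_\tau . \tag{2.2}
$$
Every interaction among the $N$ anyons respects this decomposition. Thus $\mathcal H_{\tau\tau}$ contains each level of the open chain exactly once.

Creating a pair of anyons with trivial charge acts on a path by
$$
|\dots h\dots\rangle\mapsto\sum_{h'\in h\otimes\tau}\sqrt{\frac{d_{h'}}{\varphi\, d_h}}\;|\dots h\,h'\,h\dots\rangle . \tag{2.3}
$$
All coefficients here are positive.

### 2.2 Topological flux

On a ring we identify $h_N$ with $h_0$ and allow both of its values. The sectors are now distinguished by the topological symmetry $Y$ of Ref. [5], which fuses a closed $\tau$ line into the path. Its eigenvalue is $\varphi$ for trivial flux and $-\varphi^{-1}$ for flux $\tau$.

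The line is fused in from the side opposite to the anyons. Hence $Y$ commutes with all local operations on them, including the creation of a pair and the splitting of one anyon into two.

We need two special cases. On the empty ring, $Y$ is the fusion matrix of $\tau$, so $|\mathbf 1\rangle+\varphi|\tau\rangle$ has trivial flux. The ring with one anyon has a single state, with $Y=F_{\tau\tau}=-\varphi^{-1}$.

### 2.3 Signs and level crossings

Call a real symmetric matrix *admissible* if its off-diagonal elements are non-positive and its non-zero elements connect all basis states. The Perron–Frobenius theorem states that the lowest eigenvalue of such a matrix is simple, with a strictly positive eigenvector.

**Lemma.** Let $H$ depend continuously on couplings in a connected set, and let it be admissible throughout this set. Suppose the Hilbert space is the direct sum of two fixed invariant subspaces. Then their lowest energies are different, and their order is the same for all couplings in the set.

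Indeed, equality would make the ground state degenerate, and a continuous function without zeros on a connected set has constant sign. This use of uniqueness and continuity is familiar from Ref. [13].

Let bond $i$ join anyons $i$ and $i+1$, and let $\sigma_i$ be the sign of its coupling $J_i$. We take $\sigma_i=+1$ to mean antiferromagnetic. Define
$$
\epsilon_1=1,\qquad \epsilon_{i+1}=-\sigma_i\epsilon_i,\qquad x_m=\epsilon_1+\dots+\epsilon_m,\qquad x_0=0 . \tag{2.4}
$$
The walk $x_m$ turns around at antiferromagnetic bonds and goes straight on at ferromagnetic ones.

## 3. Hamiltonians

### 3.1 The golden chain

Let $P_i$ project anyons $i$ and $i+1$ onto the trivial channel, and consider
$$
H=-\sum_i J_iP_i,\qquad J_i\neq0 . \tag{3.1}
$$
The projector acts on the labels $(h_{i-1},h_i,h_{i+1})$. It equals $1$ on $|\mathbf 1\tau\mathbf 1\rangle$ and vanishes on $|\mathbf 1\tau\tau\rangle$ and $|\tau\tau\mathbf 1\rangle$. On the two states $|\tau\mathbf 1\tau\rangle,|\tau\tau\tau\rangle$ it is
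$$
\begin{pmatrix}\varphi^{-2}&\varphi^{-3/2}\\ \varphi^{-3/2}&\varphi^{-1}\end{pmatrix}. \tag{3.2}
$$

**Theorem 1.** For $N\ge2$, the Hamiltonian (3.1) has a unique ground state, both on the open chain and on the ring.

- On the open chain, its charge is trivial if and only if $x_N\equiv0 \pmod 3$.
- On the ring, its flux is trivial if and only if $x_N\equiv0\pmod 3$ and the number of antiferromagnetic bonds is even.

It helps to read $x_i \bmod 3$ as a color attached to bond $i$, as in Refs. [10–12]. Adjacent colors differ. Bond $i$ is antiferromagnetic when its two neighbors have the same color, and ferromagnetic otherwise. The condition for the open chain says that the two ends have the same color. For a ring we continue the signs periodically, and the condition says that the colors have period $N$.

*Proof.* We work in $\mathcal H_{\tau\tau}$ for the open chain and in the full path space for the ring. Multiply each basis state by
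$$
\prod_{i:\ \sigma_i=-1,\ h_i=\mathbf 1}(-1). \tag{3.3}
$$
The off-diagonal element that flips $h_i$ then becomes $-|J_i|\varphi^{-3/2}$. Every path is connected to $|\tau\tau\dots\tau\rangle$ by flipping its labels $\mathbf 1$ one at a time. So $H$ is admissible and its ground state is unique. By the Lemma, the sector of this state depends only on the signs $\sigma_i$. It remains to identify the sector.

Suppose first that all bonds are antiferromagnetic, so that (3.3) is trivial. For even $N$, create $N/2$ pairs by (2.3), starting from the empty chain, or from $|\mathbf 1\rangle+\varphi|\tau\rangle$ on the ring. For odd $N$, start from a single anyon instead. The resulting vector has non-negative components, so it overlaps the strictly positive ground state. The sector is therefore trivial for even $N$ and $\tau$ for odd $N$. The colors alternate in this case, so the theorem holds.

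Now let some bond $i$ be ferromagnetic. We use induction on $N$ and send $J_i\to-\infty$. In each sector, the lowest energy tends to that of $H$ compressed to the kernel of $P_i$, or to $+\infty$ if this kernel is empty. The kernel is the image of the isometry $W$ that splits one anyon of an $(N-1)$-anyon system into the anyons $i$ and $i+1$. This isometry preserves charge and flux.

For $N=2$, the kernel consists of one state, in the $\tau$ sector. This agrees with the color rule.

For $N\ge3$, only the bonds adjacent to $i$ are changed by the compression. Consider the three anyons $i-1,i,i+1$, with the last two fused to $\tau$. If their total charge is trivial, then $P_{i-1}=0$. If it is $\tau$, the expectation of $P_{i-1}$ is $F_{\mathbf 1\tau}^2=\varphi^{-1}$. The same holds on the other side, so
$$
W^\dagger P_{i\pm1}W=\varphi^{-1}(1-P'), \tag{3.4}
$$
where $P'$ is the projector on the corresponding bond of the shorter system. Up to a constant, we obtain (3.1) again, with $J_{i\pm1}$ replaced by $-J_{i\pm1}/\varphi$. This is the decimation rule of Ref. [10].

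In terms of colors, the step erases $x_i$, together with its translates in the case of a ring. To see this, note that $x_{i-1},x_i,x_{i+1}$ are the three different colors. Hence $x_{i-2}$ agrees with exactly one of $x_i$ and $x_{i+1}$, and erasing $x_i$ reverses the type of bond $i-1$. It reverses bond $i+1$ in the same way.

The end colors of an open chain are untouched by this step. Periodicity on a ring is also unaffected, because an erased color is determined by its two neighbors. By induction, the two sectors of the shorter system are strictly ordered as the color rule predicts. The same order then holds for large $|J_i|$, and by the Lemma for all couplings with the given signs. ∎

### 3.2 Three-anyon fusion

Let $T_i$ project the anyons $i,i+1,i+2$ onto trivial total charge. The anyonic Majumdar–Ghosh chain [6,7], with site-dependent couplings, is
$$
H=-\sum_iJ_iP_i-\sum_iK_iT_i . \tag{3.5}
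$$
We take $N\geq4$, and on an open chain we set $K_i=0$ for terms that do not fit.

The projector $T_i$ acts on $(h_{i-1},h_i,h_{i+1},h_{i+2})$. It equals $1$ if both outer labels are $\mathbf 1$ and vanishes if exactly one of them is. If both are $\tau$, it projects onto the unit vector annihilated by $P_i$ and $P_{i+1}$,
$$
\varphi^{-1}|\tau\mathbf 1\tau\tau\rangle+\varphi^{-1}|\tau\tau\mathbf 1\tau\rangle-\varphi^{-3/2}|\tau\tau\tau\tau\rangle .
$$

So $H$ has two kinds of off-diagonal elements. Moving a label $\mathbf 1$ between positions $i$ and $i+1$ has amplitude $-\varphi^{-2}K_i$. Flipping $h_i$ has amplitude
$$
-\varphi^{-3/2}\left[J_i-\varphi^{-1}(\chi K_{i-1}+\chi'K_i)\right]. \tag{3.6}
$$
Here $\chi=1$ if $h_{i-2}=\tau$ and $\chi=0$ otherwise, and $\chi'$ refers to $h_{i+2}$ in the same way.

**Theorem 2.** The conclusions of Theorem 1 hold for (3.5) whenever, for all $i$ and all $\chi,\chi'\in\{0,1\}$,
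$$
\sigma_i\sigma_{i+1}K_i\ge0,\qquad \sigma_i\left[J_i-\varphi^{-1}(\chi K_{i-1}+\chi'K_i)\right]>0 . \tag{3.7}
$$

*Proof.* The change of signs (3.3) multiplies the first amplitude by $\sigma_i\sigma_{i+1}$ and the second by $\sigma_i$. Under (3.7), $H$ is therefore admissible. For fixed signs, the conditions (3.7) define a convex set that contains the nearest-neighbor chains $K=0$. The Lemma reduces the claim to Theorem 1. ∎

### 3.3 The two-leg ladder

Consider an open planar ladder with anyons $1,\dots,L$ on the upper leg and $1',\dots,L'$ on the lower leg:
$$
H=-\sum_{i<L}J_i\left(P_{i,i+1}+P_{i',(i+1)'}\right)-\sum_{i\le L}J^\perp_iP_{i,i'} . \tag{3.8}
$$
For uniform couplings this is the ladder of Ref. [6]. Braiding now introduces complex matrix elements, so we replace positive vectors by positive operators. This is the reflection positivity method of Lieb [13], which was applied to Majorana ladders in Ref. [14].

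**Theorem 3.** For arbitrary real $J_i$ and all $J_i^\perp>0$, the ladder (3.8) has a unique ground state, and its total charge is trivial.

*Proof.* Order the anyons along the outer boundary as $1,\dots,L,L',\dots,1'$, and work in $\mathcal H_{\tau\tau}$. We view this as the neutral sector of the ladder with one spectator at each end of the sequence. Bending the second half of the lines around identifies the space with the algebra
$$
\mathcal A=\operatorname{End}\big(\tau^{\otimes(L+1)}\big),\qquad \langle A,B\rangle=\operatorname{tr}A^\dagger B ,
$$
where $\operatorname{tr}$ is the quantum trace. The identity of $\mathcal A$ is the state in which every rung has trivial charge. It lies in $V_{\mathbf 1}$.

The two legs act by left and right multiplication with the same Hermitian element $G=\sum_iJ_iP_i$. They generate the maps $\mathcal L_t(A)=e^{tG}Ae^{tG}$.

The projector on the last rung acts as $\mathcal E_L(A)=\varphi^{-1}\operatorname{ptr}(A)\otimes1$, where $\operatorname{ptr}$ closes the last strand. The projector on rung $i$ acts as
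$$
\mathcal E_i(A)=B_i^\dagger\,\mathcal E_L(B_iAB_i^\dagger)\,B_i ,
$$
where the unitary braid $B_i$ carries strand $i$ over the others to the last position. All the maps $\mathcal L_t$ and $\mathcal E_i$ send positive operators to positive operators. The rungs are disjoint, so the $\mathcal E_i$ commute, and their product is the rank-one projector onto the identity.

Let $A,A'\ge0$ be non-zero, and expand $\langle A',e^{-H}A\rangle$ in a Dyson series in the rung couplings. Every term is non-negative. Consider the term in which $\mathcal E_1,\dots,\mathcal E_L$ each occur once. When all insertion times equal $t$, its integrand is a positive multiple of $\operatorname{tr}\mathcal L_t(A)\,\operatorname{tr}\mathcal L_{1-t}(A')>0$. The integrand is continuous, so
$$
\langle A',e^{-H}A\rangle>0 . \tag{3.9}
$$

Since $e^{-H}$ commutes with taking adjoints, the ground states are spanned by Hermitian elements. Write such a ground state as $A=A_+-A_-$, with positive and negative parts $A_\pm$. Then $|A|=A_++A_-$ has the same norm as $A$, and
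$$
\langle |A|,e^{-H}|A|\rangle-\langle A,e^{-H}A\rangle=4\langle A_+,e^{-H}A_-\rangle .
$$
The left side cannot be positive, so (3.9) forces one of $A_\pm$ to vanish. Every Hermitian ground state thus has non-zero trace. Two independent ones would have a traceless combination, so the ground state is unique. It overlaps the identity and therefore lies in $V_{\mathbf 1}$. ∎

## 4. SU(2)$_k$ formulation

We now turn to general $k\ge2$, where there are many sectors to be ordered. We label particles by twice their spin, $a\in\{0,1,\dots,k\}$. The fusion rule is
$$
a\otimes n=\{\,|a-n|,\ |a-n|+2,\ \dots,\ \min(a+n,\,2k-a-n)\,\}. \tag{4.1}
$$
Put $\gamma=\pi/(k+2)$, $[m]=\sin m\gamma/\sin\gamma$ and $d_a=[a+1]$. Ordinary SU(2) is included as $k=\infty$, with $[m]=m$.

Take an open chain of anyons $n_1,\dots,n_N$ with $1\le n_i\le k-1$. This excludes only the Abelian particles. Paths obey $h_i\in h_{i-1}\otimes n_i$, and we define $\mathcal H_{ab}$ and $V_c=\mathcal H_{0c}$ as before. A spin-1/2 spectator gives
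$$
\mathcal H_{1,c+1}\cong V_c\oplus V_{c+2},\qquad 0\le c\le k-2 . \tag{4.2}
$$

### 4.1 Interactions and the ordering theorem

For two spin-1/2 anyons, the interaction is the Temperley–Lieb generator $e_i$, which is $[2]$ times the projector onto the trivial channel. It changes only $h_i$, with matrix elements [6]
$$
\langle h'|e_i|h\rangle=\delta_{h_{i-1},h_{i+1}}\,\frac{\sqrt{d_{h_i}d_{h_i'}}}{d_{h_{i-1}}}. \tag{4.3}
$$

An anyon of type $n$ can be realized as a block of $n$ spin-1/2 anyons, restricted to the common kernel of the generators inside the block. This kernel is the range of the Jones–Wenzl projector [15]. We define the interaction $X_i$ of two adjacent blocks as the compression of the generator that joins them. The same device is used for spin chains in Refs. [3,4].

To identify $X_i$, write $n=n_i$ and $m=n_{i+1}$. Then $X_i=CC^\dagger$, where $C$ inserts a pair between anyons of types $n-1$ and $m-1$ and projects onto the two blocks. The map $C$ sends the vertex $(n-1,m-1,c)$ to the vertex $(n,m,c)$. So the eigenvalue of $X_i$ in the fusion channel $c$ is a ratio of two theta networks, and it is zero for $c=n+m$. The standard evaluation of these networks [15] gives
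$$
\frac{\left[\frac{n+m-c}{2}\right]\left[\frac{n+m+c}{2}+1\right]}{[n][m]}
=\frac{\cos(c+1)\gamma-\cos(n+m+1)\gamma}{2\sin^2\gamma\,[n][m]} . \tag{4.4}
$$
This decreases strictly with $c$. At $k=\infty$ it is the Heisenberg exchange, $X_i=\tfrac12-2\,\vec S_i\cdot\vec S_{i+1}/(nm)$.

**Theorem 4.** Let $H=-\sum_{i<N}J_iX_i$ with all $J_i\ne0$. Let $c_{\min},c_{\min}+2,\dots,c_{\max}$ be the total charges that occur, and let $E(c)$ be the lowest energy in $V_c$. With $\epsilon_i$ as in (2.4), put
$$
c_*=\operatorname{dist}\Big(\sum_i\epsilon_in_i,\ 2k\mathbb Z\Big), \tag{4.5}
$$
which means $|\sum_i\epsilon_in_i|$ if $k=\infty$. Then the charge $c_*$ occurs, each $E(c)$ is a simple eigenvalue in $V_c$, and
$$
E(c_{\min})>\dots>E(c_*-2)>E(c_*)<E(c_*+2)<\dots<E(c_{\max}). \tag{4.6}
$$

For $k=3$ and spin 1/2, the labels $0$ and $3$ correspond to the trivial Fibonacci charge, and we recover the open-chain part of Theorem 1. The proof of Theorem 4 occupies the next three subsections.

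### 4.2 Absence of level crossings

We show that $H$ is admissible on every non-zero space $\mathcal H_{ab}$.

*The paths are connected.* Call a set of the form $\{p,p+2,\dots,r\}$ an interval. By (4.1), the intervals $h\otimes n$ and $(h+2)\otimes n$ have
$$
\min(h+1,\ n,\ k-h-1,\ k-n)\ge1 \tag{4.7}
$$
common elements, for $0\le h\le k-2$ and $1\le n\le k-1$. It follows inductively that the set $R_m$ of labels reachable from $a$ in $m$ steps is an interval. In particular, the total charges that occur form an interval.

We claim that any two paths from $a$ to $b$ are connected by moves that change a single label by $\pm2$. This is trivial for $N=1$. For $N\geq2$, paths with the same $h_{N-1}$ are connected by induction, and the possible values of $h_{N-1}$ form the interval $R_{N-1}\cap(b\otimes n_N)$.

Suppose $h$ and $h+2$ both lie in this interval. Then the three intervals
$$
R_{N-2},\qquad h\otimes n_{N-1},\qquad (h+2)\otimes n_{N-1}
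$$
intersect pairwise, so they have a common element $g$. A path from $a$ to $h_{N-2}=g$ can be continued through either $h$ or $h+2$. The two continuations differ by one move, which proves the claim.

*Every move has a negative amplitude.* For spin 1/2, multiply each basis state by
$$
\prod_{i:\ \sigma_i=-1}(-1)^{\lfloor h_i/2\rfloor}. \tag{4.8}
$$
By (4.3), each move of $h_i$ then has amplitude $-|J_i|$ times a positive number. So $H$ is admissible in this case.

For higher spins, apply (4.8) to the underlying spin-1/2 chain, counting the bonds inside the blocks as ferromagnetic. Fix the two end labels of a block, in agreement with (4.1). The sum of the generators inside the block is then admissible and positive semi-definite, and it has a kernel. The block state is its ground state, so it has strictly positive components on all spin-1/2 paths with these end labels. We use products of these block states as the basis of $\mathcal H_{ab}$.

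The operator $X_i$ changes only $h_i$, by at most 2. Consider the element of $-J_iX_i$ between two paths with $h_i=h$ and $h_i=h+2$. It is a sum over the spin-1/2 paths that take the value $h+1$ on both sides of this label, and each term is negative.

The sum is not empty. Both $h$ and $h+2$ lie within $n_i$ of $h_{i-1}$, so $h+1$ can be reached from $h_{i-1}$ in $n_i-1$ steps. The same holds on the right. Hence $H$ is admissible.

Applied to $\mathcal H_{0c}$, this shows that $E(c)$ is simple. Applied to (4.2), together with the Lemma, it shows that
$$
E(c+2)-E(c)\ \text{ is non-zero, and its sign depends on the couplings only through the }\sigma_i . \tag{4.9}
$$

### 4.3 Spin-1/2 anyons

Let all $n_i=1$, and let $c_m=\operatorname{dist}(x_m,2k\mathbb Z)$ be the walk (2.4) folded into $[0,k]$. If $c_m$ is $0$ or $k$, then $c_{m+1}$ is its only neighbor in this range. Otherwise
$$
c_{m+1}=\begin{cases}c_{m-1},&\sigma_m=+1,\\ 2c_m-c_{m-1},&\sigma_m=-1.\end{cases} \tag{4.10}
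$$

We prove two statements together by induction on $N$.

1. The ordering (4.6) holds with $c_*=c_N$.
2. The couplings can be chosen, with the prescribed signs, so that the ground state has weight arbitrarily close to one on paths with $h_{N-1}=c_{N-1}$.

Both are trivial for $N=1$. Assume them for $N$ anyons. Write $c=c_N$, let $\Psi\in V_c$ be the ground state, and attach one more anyon with a weak coupling $J_N$.

At $J_N=0$, the sector $b$ of the longer chain is the direct sum of the sectors $b\pm1$ of the shorter one. Therefore
$$
E_{N+1}(b)=\min\{E_N(b-1),\,E_N(b+1)\},
$$
where empty sectors have infinite energy. By statement 1, this function decreases strictly for $b\le c-1$ and increases strictly for $b\ge c+1$. These strict inequalities persist for small $J_N$. If $c$ is $0$ or $k$, only one of the sectors $c\pm1$ exists, and the ordering is complete.

Otherwise we must split the tie between $b=c+1$ and $b=c-1$. In each of these sectors, the lowest state at $J_N=0$ is non-degenerate. It is $\Psi$, extended by the last label $h_{N+1}=c\pm1$. Let $p_\pm$ be the weight of $\Psi$ on paths with $h_{N-1}=c\pm1$. First-order perturbation theory and (4.3) give
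$$
E_{N+1}(c\pm1)=E_N(c)-J_N\,p_\pm\,\frac{d_c}{d_{c\pm1}}+O(J_N^2). \tag{4.11}
$$
By statement 2, we may choose the earlier couplings so that the coefficient $p_\pm d_c/d_{c\pm1}$ is larger for the sector $c_{N-1}$. A small $J_N>0$ then selects the charge $c_{N-1}$, and a small $J_N<0$ selects $2c_N-c_{N-1}$. This is the rule (4.10).

We have obtained statement 1 for one choice of couplings with the prescribed signs. By (4.9) it holds for all of them. Finally, as $J_N\to0$, the new ground state tends to an extension of $\Psi$, on which $h_N=c_N$ with certainty. This proves statement 2 and completes the induction.

### 4.4 Higher spins

Return to the underlying chain of $\sum_in_i$ spin-1/2 anyons. Give the bonds inside the blocks the ferromagnetic coupling $-\Lambda$, and keep $J_i$ between the blocks. The walk (2.4) for this chain ends at $\sum_i\epsilon_in_i$. By §4.3, its sector energies $E_\Lambda(c)$ obey (4.6), with $c_*$ given by (4.5).

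As $\Lambda\to\infty$, the energy $E_\Lambda(c)$ tends to $E(c)$ if the charge $c$ occurs in the chain of blocks, and to $+\infty$ otherwise. Since $E_\Lambda(c_*)$ is the smallest of these energies, it stays bounded, so $c_*$ occurs. The inequalities (4.6) survive the limit in weak form, and (4.9) makes them strict. This proves Theorem 4. ∎

## 5. Collective ground states

We conclude by relating these results to earlier work on the same Hamiltonians.

For spin-1/2 anyons with couplings of one sign, Theorem 4 gives the charges in Table I. The magnitudes of the couplings are arbitrary, so the periodicity of the ferromagnetic column does not depend on the integrability of the uniform chain. Ferromagnetic ordering in the sense of Refs. [2–4] holds for $N\le k$ but does not persist. A ferromagnet of $2k$ anyons, for instance, orders its sectors exactly as an antiferromagnet does.

| level $k$ | all $J_i>0$ | all $J_i<0$ |
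|---|---|---|
| 2 | $N \bmod 2$ | $0,1,2,1$ for $N\equiv0,1,2,3 \pmod 4$ |
| 3 | $N \bmod 2$ | $0,1,2,3,2,1$ for $N\equiv0,\dots,5 \pmod 6$ |
| $k$ | $N \bmod 2$ | $\operatorname{dist}(N,2k\mathbb Z)$ |
| $\infty$ | $N \bmod 2$ | $N$ |

*Table I. Twice the ground-state spin of an open chain of $N$ spin-1/2 anyons.*

At $k=\infty$, Theorem 4 applies to open Heisenberg chains with arbitrary spins and signs. The increasing branch of (4.6) and the position of the minimum are then due to Lieb and Mattis [1]. The purely ferromagnetic case is due to Nachtergaele, Spitzer and Starr [2,3]. For a ferrimagnet, Ref. [1] shows that the sectors with $S<S_0$ lie above the ground state, but does not order them. To our knowledge, their strict ordering in (4.6) is new even for ordinary spins.

The phase diagram of the uniform three-anyon chain is parametrized in Refs. [6,7] by $J_i=\cos\theta$ and $K_i=\sin\theta$. Theorem 2 covers two arcs of this circle:

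- For $0\le\theta<\arctan(\varphi/2)\approx0.2165\pi$, the ground state of the ring has trivial flux exactly when $N$ is even. The point $\theta=0$ is the result of Ref. [9].
- For $\pi/2<\theta\le\pi$, it has trivial flux exactly when $N$ is divisible by three.

The first arc passes through the transition found numerically near $\theta=0.176\pi$ and enters the gapped phase beyond it. The two flux sectors are reported to become degenerate there as $N\to\infty$ [7]. Theorem 2 shows that their splitting is non-zero at every finite $N$ and alternates in sign. The upper end of this arc is sharp, since at $\tan\theta=\varphi/2$ there are two exact ground states with different flux [7].

For random chains, Theorems 1 and 4 show that the domain labels of the strong-disorder analysis [10–12] give the ground-state charge exactly, in every sample and at any strength of disorder. As an example, take spin-1/2 anyons with independent signs, ferromagnetic with probability $p\in(0,1)$. The pair $(x_m \bmod 2k,\ \epsilon_m)$ is then an irreducible, doubly stochastic Markov chain of period two. Hence $x_N$ becomes uniformly distributed over the $k$ residues with the parity of $N$. For Fibonacci anyons, the probability of trivial ground-state charge tends to $1/3$, independently of $p$ and of the magnitudes of the couplings.

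These results concern the order of levels at finite size. They give no bound on the gap in the thermodynamic limit, and they do not establish criticality. For rings we have treated only Fibonacci anyons. An ordering of all sectors cannot be expected on rings in general, because ferromagnetic ordering already fails on SU(2) rings [16].
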